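\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{mathtools,amssymb,amsthm,cite}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\m}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathbb E}
\newcommand{\Op}[1]{\mathcal O(#1)}
\newcommand{\Ot}[1]{\widetilde{\mathcal O}(#1)}
\newcommand{\iid}{\sim_{\text{i.i.d.}}}
\newcommand{\fl}[1]{[\![#1]\!]}
\newcommand{\tPsi}{\widetilde{\m\Psi}}
\newcommand{\tPhi}{\widetilde{\m\Phi}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Finite-Sample Universality of Multi-Source Approximate Message Passing with Randomly Signed Fourier Dictionaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\c{C}akmak and Caire gave a finite-sample analysis of multi-source approximate message passing (AMP) with Haar dictionaries, and conjectured that it extends to randomly signed Fourier dictionaries. We show that the conjecture fails without two circularity conditions, and we prove it under these conditions with polynomial error bounds. For smooth denoisers and block length $L$, the iterates are within Frobenius distance $L^{\epsilon}$ of matrices whose rows have exactly the state-evolution law. Empirical averages converge at the rate $L^{-1/2+\epsilon}$, which is optimal up to $\epsilon$. Both bounds hold in every $\mathcal L^p$ norm. Lipschitz denoisers admit a slower polynomial rate. With quaternary phases in place of signs, no extra condition is needed and any unitary matrix with delocalized entries can be used.
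\end{abstract}

\section{Introduction}
Suppose that $U$ signals $\m X_u\in\mathbb C^{N_u\times F}$ are observed through
\begin{equation}\label{obs}
\m Y=\m N+\sum_{u=1}^U\m S_u\m X_u,\qquad \m S_u=\sqrt{\alpha_u}\,\m P_u\m O_u .
\end{equation}
Here $\m N\in\mathbb C^{L\times F}$ is noise, $\alpha_u\doteq N_u/L\ge1$, $\m O_u$ is unitary, and $\m P_u$ keeps $L$ of its rows. \c{C}akmak and Caire \cite{CC} introduced an AMP algorithm for this model. Their main theorem states that, for independent Haar matrices $\m O_u$, the iterates equal the signal plus Gaussian noise up to a remainder of bounded Frobenius norm.

Haar dictionaries cost $O(L^2)$ operations per iteration. The simulations in \cite{CC} use randomly signed Fourier matrices instead, which cost $O(L\log L)$. It is conjectured in \cite[Sec.~II-D]{CC} that the analysis survives this replacement, possibly in a weaker sense than the finite-sample one.

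We settle this conjecture. Theorem~\ref{main} extends the finite-sample representation from the Haar ensemble to a class that also contains Fourier, Walsh--Hadamard and cosine dictionaries. For smooth denoisers there are two losses: a factor $L^\epsilon$, and the mutual independence of the Gaussian rows. The second loss is unavoidable (Proposition~\ref{neg}). In its place we prove that averages over the rows concentrate, up to $L^\epsilon$, as fast as if the rows were independent.

\subsubsection*{Related Works}
The algorithm belongs to the orthogonal/vector AMP family \cite{MP,RSF}. The finite-sample analyses of this family \cite{CR,CC} rely on Haar invariance. So does the recent extension to right-unitarily invariant precoders and non-separable signals \cite{CYFCL}.

The closest universality results are due to Dudeja, Lu and Sen \cite{DLS,DSL} and to Wang, Zhong and Fan \cite{WZF}; see also the free-probability result \cite{AF}. They treat real delocalized matrices with random signs (and permutations, in \cite{WZF}). Gorini, Jones, Kunisky and Pesenti \cite{GJKP} treat deterministic matrices and polynomial nonlinearities. These works use the moment method. They reach non-polynomial denoisers, if at all, by approximation after the limit $L\to\infty$, which gives no rate. Quantitative universality is known for matrices with independent entries \cite{Han} and for a model with independent columns \cite{NLS}. To our knowledge, Theorem~\ref{main} gives the first rate for AMP with non-polynomial denoisers and randomly signed deterministic transforms.

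Our proof does not use the moment method. It builds on Chatterjee's resampling form of Stein's method \cite{Ch08} and on the idea behind second-order Poincar\'e inequalities \cite{Ch09}. Stein's method was applied to AMP with Gaussian matrices in \cite{GSS}. Our transport estimate adapts \cite{LNP,Bonis}. Small random perturbations of AMP were used in \cite{BMN} to remove degeneracies; we use them to measure the linear response of the algorithm.

\subsubsection*{Organization}
Section~\ref{sec:main} states the results, Section~\ref{sec:app} applies them to unsourced random access, and Section~\ref{sec:con} concludes. The appendices prove Theorem~\ref{main}.

\subsubsection*{Notations}
We write $\m X\iid\m x$ if the rows of $\m X$ are independent copies of the row vector $\m x$. The superscript $(1{:}t)$ concatenates iterations $1,\dots,t$. For vectors, $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$ are the $\ell^2$, $\ell^1$ and $\ell^\infty$ norms. For matrices, $\|\cdot\|$ and $\|\cdot\|_{\rm F}$ are the operator and Frobenius norms. We set $\|Z\|_p\doteq(\E\|Z\|_{\rm F}^p)^{1/p}$. As in \cite{CC}, $Z=\Op{\delta}$ means that $\|Z\|_p\le C_p\delta$ for every $p$, with $C_p$ independent of $L$.

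\section{The AMP Algorithm and Its High-Dimensional Analysis}\label{sec:main}
Starting from $\m F_u^{(1)}\iid\m f_u^{(1)}$, the algorithm of \cite{CC} computes, for $t=1,\dots,T$,
\begin{equation}\label{amp}
\m\Gamma_u^{(t)}=\m S_u\m F_u^{(t)},\qquad
\m R_u^{(t)}=\m S_u^\dagger\Big(\m Y-\sum_v\m\Gamma_v^{(t)}\Big)+\m F_u^{(t)},\qquad
\m F_u^{(t+1)}=f_{u,t}(\m R_u^{(t)}).
\end{equation}
The denoisers $f_{u,t}:\mathbb C^F\to\mathbb C^F$ act on each row.

\begin{definition}[State evolution \cite{CC}]
Let $\m\psi_u^{(1:T)}$ and $\m\phi_u^{(1:T)}$ be centered circularly symmetric Gaussian row vectors, independent of one another and of all other variables. With $\m f_u^{(t+1)}\doteq f_{u,t}(\m x_u+\m\phi_u^{(t)})$, their covariances have the blocks
\begin{equation}\label{se}
\m C_{\psi_u}^{(t,s)}=\alpha_u\E[(\m f_u^{(t)}-\m x_u)^\dagger(\m f_u^{(s)}-\m x_u)],\qquad
\m C_{\phi_u}^{(t,s)}=\E[\m n^\dagger\m n]+\frac{\alpha_u-1}{\alpha_u}\m C_{\psi_u}^{(t,s)}+\sum_{v\ne u}\m C_{\psi_v}^{(t,s)}.
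\end{equation}
\end{definition}

\subsection{The High-Dimensional Representation}
The first assumption collects the hypotheses of \cite[Thm.~1]{CC} that do not concern the dictionaries.

\begin{assumption}\label{as1}
The numbers $U,F,T,\alpha_u$ are fixed. The matrices $\m X_u\iid\m x_u$, $\m F_u^{(1)}\iid\m f_u^{(1)}$ and $\m N\iid\m n$ are independent of one another and of the dictionaries. Their row laws are fixed and have finite moments of all orders. Each $f_{u,t}$ is Lipschitz, real-differentiable and divergence-free in the Wirtinger sense:
$\E\,\frac{\partial f_{u,t}}{\partial\m r}(\m x_u+\m\phi_u^{(t)})=\m0$.
\end{assumption}

\begin{assumption}\label{as2}
We have $\m O_u=\m D_u'\m H_u\m D_u$, with $\m H_u$ unitary and $\m D_u,\m D_u'$ diagonal. The matrix $\m P_u$ selects a uniformly random set of $L$ rows, listed in any order. The collection $\{\m P_u\}$, the collection $\{\m H_u\}$ and the $U$ pairs $(\m D_u,\m D'_u)$ are mutually independent. One of the following holds.
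\begin{itemize}
\item[(S)] \emph{Signs.} Each $\m H_u$ is the unitary Fourier matrix, and $\m D_u'=\m D_u$ has i.i.d.\ uniform $\pm1$ entries. The noise is centered, and
\begin{equation}\label{circ}
\E[\m n^\top\m n]=\m0,\qquad \E\,\frac{\partial f_{u,t}}{\partial\bar{\m r}}(\m x_u+\m\phi_u^{(t)})=\m0\quad\text{for all }u,t.
\end{equation}
\item[(Q)] \emph{Quaternary phases.} We have $\max_{i,j}|(\m H_u)_{ij}|=\Op{L^{-1/2+\epsilon}}$ for every $\epsilon>0$. The diagonal entries of $\m D_u$ and $\m D_u'$ are all independent and uniform on $\{\pm1,\pm{\rm i}\}$.
\end{itemize}
\end{assumption}

The dictionaries in (S) are those of the conjecture, normalized as in \eqref{obs}. Case (Q) contains the Haar ensemble, which is delocalized and invariant under the phases.

A \emph{test function} is a measurable real function $\varphi(\m x,\m\phi)$ that is $C^2$ in $\m\phi$, such that $\varphi(\m x,\m0)$, $\nabla_{\m\phi}\varphi(\m x,\m0)$ and $\sup_{\m\phi}\|\nabla^2_{\m\phi}\varphi(\m x,\m\phi)\|$ are bounded by a polynomial in $|\m x|$.

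\begin{theorem}\label{main}
Under Assumptions \ref{as1} and \ref{as2}, the following hold for some $\kappa=\kappa(T)<1/2$. If the $f_{u,t}$ have bounded derivatives of every order $k\ge1$, they hold for \textbf{every} $\kappa>0$.
\begin{itemize}
\item[(i)] On an extension of the probability space there are matrices $\m\Psi_u^{(t)}$ and $\m\Phi_u^{(t)}$ with
\begin{equation}\label{rep}
\m\Gamma_u^{(t)}=\m S_u\m X_u+\m\Psi_u^{(t)}+\Op{L^\kappa},\qquad
\m R_u^{(t)}=\m X_u+\m\Phi_u^{(t)}+\Op{L^\kappa}.
\end{equation}
Each row of $\m\Phi_u^{(1:T)}$ has the law of $\m\phi_u^{(1:T)}$, and each row of $(\m\Psi_u^{(1:T)})_{u\le U}$ has the law of $(\m\psi_u^{(1:T)})_{u\le U}$. Each such row is independent of $\{\m X_v,\m F_v^{(1)},\m N\}_{v\le U}$.
\item[(ii)] Let $\m x_{u,i}$ and $\m r_{u,i}^{(t)}$ be the $i$th rows of $\m X_u$ and $\m R_u^{(t)}$. For every test function,
\begin{equation}\label{avg}
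\frac1{N_u}\sum_{i=1}^{N_u}\varphi\big(\m x_{u,i},(\m r_{u,i}^{(t)}-\m x_{u,i})_{t\le T}\big)=\E\,\varphi(\m x_u,\m\phi_u^{(1:T)})+\Op{L^{\kappa-1/2}}.
\end{equation}
\end{itemize}
\textbf{Proof:} See Appendix~\ref{app:main}.
\end{theorem}

The covariances in \eqref{se} may be singular. The exponent $-1/2$ in \eqref{avg} cannot be lowered, as the central limit theorem shows for $\varphi$ depending on $\m x$ only.

\subsection{On the Necessity of the Restrictions}
Neither condition in \eqref{circ} is imposed in \cite{CC}, where the Gaussian rows are also mutually independent. All three differences are forced.

\begin{proposition}\label{neg}
Consider the dictionaries in (S), with $U=F=1$. There are models with centered noise that satisfy Assumption~\ref{as1} and in which:
\begin{itemize}
\item[(a)] only the second condition in \eqref{circ} fails, and $\m R^{(4)}-\m X$ is the all-ones vector although $\phi^{(4)}\sim\mathcal{CN}(0,1)$;
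\item[(b)] only the first condition in \eqref{circ} fails, and $\m\Gamma^{(2)}-\m S\m X$ is real although $\psi^{(2)}$ has positive variance;
\item[(c)] \eqref{circ} holds, but every coupling with $\m\Phi\iid\phi^{(1)}$ has $|\m R^{(1)}-\m X-\m\Phi|\ge\sqrt{N_1}/4$ with probability at least $1-({\rm e}/4)^{N_1}$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $\m I-\m S^\dagger\m S=\m D\m B\m D$. The matrix $\m B$ is circulant, and $\m B^2=\m I$ if $\alpha=2$. Unspecified denoisers are zero.

(a) Take $\alpha=2$, $x=n=0$, $f^{(1)}=1$ and $f_t(r)=\bar r$ for all $t$. Then $\partial f_t/\partial r=0$ and $C_\phi^{(t,t)}=1$. Circulant matrices commute, so $\m R^{(4)}=\m D(\m B\bar{\m B})^2\m D\m1=\m1$.

(b) Take $\alpha=1$, $x=f^{(1)}=0$, $n$ real standard normal, and $f_1(r)=r({\rm e}^{-|r|^2}-\frac14)$. Both Wirtinger derivatives of $f_1$ have mean zero under $\mathcal{CN}(0,1)$. The vector $\m D\m R^{(1)}$ is the inverse Fourier transform of a real vector, so it is conjugate symmetric. Since $f_1$ is odd and commutes with conjugation, $\m D\m F^{(2)}$ is conjugate symmetric too. Hence $\m\Gamma^{(2)}$ is real.

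(c) Take $\alpha=2$, $x=1$ and $n=f^{(1)}=0$, so that $\phi^{(1)}\sim\mathcal{CN}(0,1)$. The vector $\m R^{(1)}-\m X=-\m D\m B\m D\m1$ takes at most $4^{N_1}$ values. A ball of radius $\sqrt{N_1}/4$ has $\mathcal{CN}(\m0,\m I)$-measure at most $(N_1/16)^{N_1}/N_1!\le({\rm e}/16)^{N_1}$. A union bound finishes the proof.
\end{proof}

A gap between coordinatewise and joint approximation, similar to (c), was shown for randomized Hadamard rotations in \cite{ZM}. The second condition in \eqref{circ} can always be enforced by subtracting from the denoiser its mean real Jacobian applied to $\m r$.

\subsection{The Idea of the Proof}
Perturb the output of a denoiser, and let $P$ be the Jacobian of the later iterates with respect to this perturbation. If the rows and columns of $P$ are delocalized, Stein's method shows that each row of an iterate is nearly Gaussian. The fluctuations of $P$ can be handled by concentration, so the difficulty is its mean.

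To bound the mean, we add an independent dither of size $\theta$ to every output. The mean response of a later output then equals, up to a small error, its correlation with the dither divided by $\theta$. This correlation is small, because a divergence-free function of a Gaussian vector is uncorrelated with every jointly Gaussian variable. The induction over iterations closes at the cost of a power of $1/\theta$. We then remove the dither by extrapolating from $\theta=L^{-\epsilon},2L^{-\epsilon},\dots$ to $\theta=0$.

\section{Application to Message Detection and Channel Estimation}\label{sec:app}
In the Rayleigh fading model of \cite[Sec.~III]{CC}, $\m x_u=a_u\m h_u$, where $a_u$ is Bernoulli with mean $\lambda_u\in(0,1)$ and $\m h_u\sim\mathcal{CN}(\m0,\m\Sigma_u)$ is independent of it. The noise is $\mathcal{CN}(\m0,\sigma^2\m I)$. We take $\m\Sigma_u>\m0$ and $\sigma>0$. The denoiser is $f_{u,t}(\m r)=(\eta_{u,t}(\m r)-\m r\m Q)(\m I-\m Q)^{-1}$, where $\eta_{u,t}$ is the posterior mean of $\m x_u$ given $\m x_u+\m\phi_u^{(t)}$ and $\m Q$ is its mean Wirtinger Jacobian. A message is declared active by thresholding the likelihood ratio of $\m r_{u,i}^{(T)}$.

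\begin{corollary}
In this model, with the dictionaries of (S) or (Q), for every $\epsilon>0$,
\[
N_u^{-1}\|\eta_{u,T}(\m R_u^{(T)})-\m X_u\|_{\rm F}^2=\E|\eta_{u,T}(\m x_u+\m\phi_u^{(T)})-\m x_u|^2+\Op{L^{-1/2+\epsilon}}.
\]
The missed-detection and false-alarm rates converge almost surely to their state-evolution values, which are the Haar limits of \cite[Thm.~2]{CC}.
\end{corollary}
\begin{proof}
Let $\m C=\m C_{\phi_u}^{(t,t)}$ and $\m M=\m C^{-1}-(\m\Sigma_u+\m C)^{-1}>\m0$. For a constant $c>0$,
\[
\eta_{u,t}(\m r)=\m r(\m\Sigma_u+\m C)^{-1}\m\Sigma_u\big/\big(1+c\,{\rm e}^{-\m r\m M\m r^\dagger}\big).
\]
This is a linear map plus a Schwartz function, so all its derivatives are bounded. It commutes with multiplication by a phase, and $\m x_u+\m\phi_u^{(t)}$ is circularly symmetric. Hence \eqref{circ} holds, and \eqref{avg} gives the first claim. By \eqref{avg} and the Borel--Cantelli lemma, the empirical law of $(1\{\m x_{u,i}\ne\m0\},\m r_{u,i}^{(T)})$ converges weakly, almost surely. The decision boundary is a level set of $\m r\m M\m r^\dagger$, which is null for the limit law. This gives the second claim.
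\end{proof}

\section{Conclusion and Outlook}\label{sec:con}
Fast dictionaries obey the Haar state evolution, and for smooth denoisers they do so at a nearly optimal rate. Real signs require the conditions \eqref{circ}, while quaternary phases require none.

For Haar dictionaries themselves, \cite[Thm.~1]{CC} remains sharper than Theorem~\ref{main}. We do not know whether the factor $L^\epsilon$ can be removed, or whether every $\kappa>0$ is attainable for all Lipschitz denoisers. The centering of the noise in (S) simplifies the proof, and we do not claim that it is necessary. Extending the method to the non-separable setting of \cite{CYFCL} is a natural next step.

\appendices
\section{The Proof of Theorem~\ref{main}}\label{app:main}
We state a result on layered recursions, embed a dithered AMP in such a recursion, and then remove the dither.

Fix $\epsilon\in(0,1/2)$ and put $\Lambda\doteq L^\epsilon$. We may assume that $L$ is large. We write $Z=\Ot\delta$ if $Z=\Op{\Lambda^C\delta}$, where the exponent $C$ depends only on the number of layers, that is, on $T$. In particular, $C$ does not depend on $p$ or $\epsilon$, although multiplicative constants may. Bounds are uniform in all indices, and ``bounded'' means bounded independently of $L$. Note that $\log L=\Ot1$, and that a maximum of polynomially many $\Ot1$ variables is $\Ot1$.

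A family $(Z_a)$ with $O(L)$ members is called \emph{small} if
\[
\sum_a\|Z_a\|_p^2=\Ot1\quad\text{for every }p\ge2 .
\]
We write $Z_a\approx Z_a'$ if the difference is small. A family that is $\Ot{L^{-1/2}}$, apart from boundedly many $\Ot1$ members, is small. Multiplication by $\Ot1$ factors preserves smallness, by H\"older's inequality. A matrix whose rows form a small family is $\Ot1$ in Frobenius norm.

\subsection{A Layered Recursion}
Let $\xi=(\xi_j)$ consist of $O(L)$ independent random vectors. Consider $O(L)$ nodes, divided into a bounded number of layers. Node $a$ has a real input $y_a$ and a real output $g_a$, both of bounded dimension, which satisfy
\begin{equation}\label{net}
y=Ag,\qquad g_a=\gamma_a(y_a,\xi).
\end{equation}
The matrix $A$ is deterministic, and $A_{ab}=0$ unless $b$ lies in an earlier layer than $a$. The function $\gamma_a$ \emph{reads} only the variables $\xi_j$ with $j\in I_a$. The sets $I_a$ have bounded size, and each $j$ lies in boundedly many of them. With $\nabla$ the derivative in the input, define
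\begin{equation}\label{PQ}
D\doteq\diag(\nabla\gamma_a(y_a,\xi)),\qquad P\doteq A+ADA+ADADA+\cdots,\qquad Q\doteq DP .
\end{equation}
The sum has boundedly many nonzero terms. We impose three conditions.
\begin{itemize}
\item[(H1)] The quantities $\|A\|$, $\sqrt L\max_{a,b}|A_{ab}|$, $\gamma_a(0,\xi)$, and $\sup|\nabla^k\gamma_a|$ for $1\le k\le4$, are $\Ot1$.
\item[(H2)] For some index set $J$ we have $\E[g\mid\mathcal G]=0$, where $\mathcal G\doteq\sigma(\xi_j:j\notin J)$.
\item[(H3)] There is a reflexive symmetric \emph{neighbor} relation $\sim$ of bounded degree, with $a\sim b$ whenever $I_a\cap I_b\ne\emptyset$. There is a deterministic matrix $K\ge0$, with $\Ot1$ entries and $K_{ab}=0$ for $a\not\sim b$, that has the following property. If $\Sigma\doteq AKA^\top$ and $z\sim\mathcal N(0,\Sigma)$ is independent of $\xi$, then
\[
\max_{b\not\sim a}|\Sigma_{ab}|\approx0,\qquad \E\nabla\gamma_a(z_a,\xi)\approx0,\qquad
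\E[\gamma_a(z_a,\xi)\gamma_b(z_b,\xi)^\top]\approx K_{ab}\quad(b\sim a).
\]
\end{itemize}
The recursion is \emph{dithered} if, for some $\theta\in[1/\Lambda,1]$, every $\gamma_a$ contains an additive term $\theta\eta_a$. Here the coordinates of $\eta_a$ are uniform $\pm1$ variables among the $\xi_j$, $j\in J$, that enter nowhere else.

\begin{proposition}\label{core}
Assume (H1)--(H3). Assume also that the recursion is dithered or that $\|\E Q\|_{\rm F}=\Ot1$.
\begin{itemize}
\item[(a)] In both cases $\|\E Q\|_{\rm F}=\Ot1$.
\item[(b)] Let $w_a$ be a deterministic orthogonal projection, written in orthonormal coordinates, of the inputs of a set of pairwise neighbors that contains $a$. Suppose that the same projection of $z$ has covariance $\approx\Omega_a$, where $\Omega_a>0$ and $\Omega_a,\Omega_a^{-1}=\Ot1$. Then $w_a\approx\zeta_a$ for some $\zeta_a\sim\mathcal N(0,\Omega_a)$, each independent of $\sigma(\mathcal G,\xi_j:j\in I_a)$.
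\end{itemize}
\end{proposition}
The proof is deferred to Appendix~\ref{app:core}.

\subsection{The Dithered Dynamics}\label{sec:dith}
Let $\pi_u(\ell)$ be the $\ell$th index selected by $\m P_u$, and put
\[
\m V_u\doteq\sqrt{\alpha_u}\m P_u\m H_u,\qquad \m B_u\doteq\m I-\m V_u^\dagger\m V_u,\qquad \m E_u\doteq\m P_u\m D_u'\m P_u^\top=\diag(e_{u,\ell}).
\]
Then $\m S_u=\m E_u\m V_u\m D_u$. In case (S), indices run modulo $N_u$, and $\m J\doteq\m H_u^2$ is the permutation $k\mapsto-k$.

\begin{lemma}\label{sel}
Outside an event whose probability decays faster than any power of $L$, the entries of $\m V_u$ and $\m B_u$ are at most a constant times $\Lambda^3L^{-1/2}$. In case (S) the same holds for $\m B_u\m B_u^\top$ and $\m B_u\m V_u^\top$.
\end{lemma}
\begin{proof}
Drop $u$. By Markov's inequality we may assume $|H_{ij}|\le\Lambda L^{-1/2}$. We have $\m B=\m H^\dagger\diag(\lambda)\m H$ with $\lambda_k=1-\alpha1\{k\text{ is selected}\}$. In case (S),
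\[
\m B\m V^\top=\sqrt\alpha\,\m H^\dagger\diag(\lambda)\m J\m P^\top,\qquad \m B\m B^\top=\m H^\dagger\diag(\lambda)\m J\diag(\lambda)\m H^\dagger.
\]
The first matrix has entries $O(L^{-1/2})$. The entries of $\m B$ and $\m B\m B^\top$ have the forms $\sum_kc_k\lambda_k$ and $\sum_kc_k\lambda_k\lambda_{-k}$, with $|c_k|\le\Lambda^2/L$. Suppose first that indices are selected independently with probability $1/\alpha$. After grouping $k$ with $-k$ and discarding at most two terms, both sums have independent centered terms, so Hoeffding's inequality applies. Conditioning on selecting exactly $L$ indices, the most likely number, multiplies probabilities by at most $N+1$.
\end{proof}

On the exceptional event we choose the Gaussian matrices in \eqref{rep} independently of everything else. All errors there have conditional $\mathcal L^p$ norms polynomial in $L$, so this event is negligible. From now on we condition on $\{\m P_u,\m H_u\}$ outside it.

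For $\theta\in[0,1]$ consider
\begin{subequations}\label{damp}
\begin{align}
\m G_u^{(1)}&=\m D_u(\m F_u^{(1)}-\m X_u)+\theta\m\eta,\\
\tPsi_u^{(t)}=\m V_u\m G_u^{(t)},\qquad \m K_u^{(t)}&=\m E_u^\dagger\Big(\m N-\sum_{v\ne u}\m E_v\tPsi_v^{(t)}\Big)+\theta\m\eta,\\
\tPhi_u^{(t)}=\m V_u^\dagger\m K_u^{(t)}+\m B_u\m G_u^{(t)},\qquad \m G_u^{(t+1)}&=\m D_uh_{u,t}(\m X_u,\m D_u^\dagger\tPhi_u^{(t)})+\theta\m\eta .
\end{align}
\end{subequations}
Each occurrence of $\m\eta$ is a new matrix with i.i.d.\ entries uniform on $\{\pm1\pm{\rm i}\}$, and
\[
h_{u,t}(\m x,\m\phi)\doteq f^\theta_{u,t}(\m x+\m\phi)-\m x-b^\theta_{u,t}(\m\phi).
\]
For smooth denoisers, $f^\theta\doteq f$. For Lipschitz denoisers we use only $\theta\in\{0,1/\Lambda\}$, and $f^\theta(\m r)\doteq\E f(\m r+\theta\m z)$ with $\m z\sim\mathcal{CN}(\m0,\m I)$. For $\theta>0$ the $k$th derivatives of this function are $O(\theta^{1-k})$.

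The linear maps $b_{u,t}^\theta$ are defined recursively, together with a dithered state evolution $\m\psi_u^\theta,\m\phi_u^\theta$. In \eqref{se}, replace $\m f_u^{(t+1)}-\m x_u$ by $h_{u,t}(\m x_u,\m\phi_u^{\theta,(t)})$. Add $2\alpha_u\theta^2\delta_{ts}\m I$ to the first formula and $2\theta^2\delta_{ts}\m I$ to the second. In case (S), $b^\theta_{u,t}$ is the mean real differential of $f^\theta_{u,t}$ at $\m x_u+\m\phi_u^{\theta,(t)}$. In case (Q), it is the complex-linear part of this mean. Our assumptions give $b^0_{u,t}=0$. Substitution in \eqref{amp} then shows that
\begin{equation}\label{undo}
\m\Gamma_u^{(t)}-\m S_u\m X_u=\m E_u\tPsi_u^{(t)},\qquad \m R_u^{(t)}-\m X_u=\m D_u^\dagger\tPhi_u^{(t)}\qquad\text{at }\theta=0.
\end{equation}

After separating real and imaginary parts, \eqref{damp} has the form \eqref{net}. At the \emph{signal position} $(u,i)$ there is a node for each $0\le t\le T$. Its input is row $i$ of $\tPhi_u^{(t)}$ (zero for $t=0$), and its output is row $i$ of $\m G_u^{(t+1)}$. At the \emph{observation position} $\ell$ there is a node for each $1\le t\le T$. Its input and output are the $\ell$th rows of $(\tPsi_u^{(t)})_u$ and $(\m K_u^{(t)})_u$. The variables $\xi_j$, $j\in J$, are the signs or phases and the dithers. The other $\xi_j$ are the rows of $\m X_u$, $\m F_u^{(1)}$ and $\m N$.

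\begin{lemma}\label{verify}
Conditions (H1)--(H3) hold uniformly in $\theta\in[0,1]$ for smooth denoisers, and at $\theta=1/\Lambda$ for Lipschitz denoisers. The block of $\Sigma$ at each position is $\approx$ the covariance given by the dithered state evolution.
\end{lemma}
\begin{proof}
Lemma~\ref{sel} gives (H1). Negating all signs, phases and dithers negates all inputs and outputs, which gives (H2).

For (H3), let $z^*$ be an input vector, independent of $\xi$, in which the rows of $\tPhi_u^{(1:T)}$ and $\tPsi_u^{(1:T)}$ are independent copies of $\m\phi_u^\theta$ and $\m\psi_u^\theta$. Let $K$ be the covariance of the centered vector $(\gamma_a(z_a^*,\xi))_a$.

\emph{Mean Jacobians.} We claim that $\E\nabla\gamma_a(z^*_a,\xi)=0$. At an observation node this follows from $\E[\bar e_{u,\ell}e_{v,\ell}]=0$. At a signal node with sign or phase $d$, the vector $\bar dz_a^*$ has the law of $z_a^*$ and is independent of $d$. The complex-linear part of $\nabla\gamma_a$ is that of $\nabla h_{u,t}$, which has mean zero. The antilinear part is that of $\nabla h_{u,t}$ multiplied by $d^2$. Its mean vanishes by the choice of $b^\theta$ in case (S), and because $\E d^2=0$ in case (Q).

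\emph{The matrix $K$.} Let $a$ be a node at the observation position $\ell$, and let $b$ be at another position. Then $b$ reads at most one of $e_{1,\ell},\dots,e_{U,\ell}$ in case (S), and none in case (Q). It reads neither the noise row nor the dither of $a$. Since the noise is centered in case (S), every term of $\gamma_a$ averages to zero over the variables that $b$ does not read. Hence
\begin{equation}\label{orth}
\E[\gamma_a\gamma_b^\top]=0\quad\text{for all Gaussian inputs independent of }\xi.
\end{equation}
Under $z^*$, distinct signal positions are independent. Thus $K$ is block diagonal over positions.

Under $z^*$, negating $e_{u,\ell}$, the input of source $u$ and the dithers of source $u$ negates row $\ell$ of $\m K_u$ and fixes that of $\m K_v$, $v\neq u$. So different sources are uncorrelated. The rows of $\m G_u^{(1:T)}$ have Hermitian covariance $\m C^\theta_{\psi_u}/\alpha_u$. Those of $\m K_u^{(1:T)}$ have Hermitian covariance $\m C^\theta_{\phi_u}-(1-1/\alpha_u)\m C^\theta_{\psi_u}$. In case (Q), both pseudo-covariances vanish. In case (S), that of $\m K_u$ vanishes by \eqref{circ}.

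\emph{The matrix $\Sigma$.} Different sources are uncorrelated under $\Sigma$ too. Within a source, the Hermitian covariances between rows are obtained from those just listed and from the entries of
\[
\m V\m V^\dagger=\alpha\m I,\quad \m V^\dagger\m V=\m I-\m B,\quad \m B^2=(\alpha-1)\m I+(2-\alpha)\m B,\quad \m B\m V^\dagger=(1-\alpha)\m V^\dagger .
\]
Pseudo-covariances arise only in case (S), from $\m B\m B^\top$, $\m B\m V^\top$ and $\m V\m V^\top=\alpha\m P\m J\m P^\top$. In that case, call $\ell$ and $\ell'$ \emph{paired} if $\pi_u(\ell)=-\pi_u(\ell')$ for some $u$. At most $2U$ positions are paired with themselves. By Lemma~\ref{sel}, $\Sigma$ agrees entrywise with the covariance of $z^*$ up to $\Ot{L^{-1/2}}$, except between paired positions.

Let $a\sim b$ if the two nodes share a position or a variable, or lie at paired positions. The first requirement of (H3) and the last claim of the lemma follow. For neighbors at different positions, \eqref{orth} gives the third requirement exactly. Within a position, compare $z$ with $z^*$ by the Gaussian interpolation formula
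\begin{equation}\label{heat}
\E h(\zeta_1)-\E h(\zeta_0)=\tfrac12\int_0^1\langle\Omega_1-\Omega_0,\E\nabla^2h(\zeta_s)\rangle\,{\rm d}s,\qquad \zeta_s\sim\mathcal N(0,(1-s)\Omega_0+s\Omega_1),
\end{equation}
which allows singular covariances. The choices $h=\nabla\gamma_a$ and $h=\gamma_a\gamma_b^\top$ complete (H3).
\end{proof}

For $\theta\ge1/\Lambda$ the real state-evolution covariances are at least $\theta^2\m I$, so Proposition~\ref{core}(b) applies at every position. It gives circular Gaussian rows that are independent of $\mathcal G$ and the local phases jointly. Multiplying them by these phases preserves their law and their independence of $\mathcal G$. Therefore
\begin{equation}\label{drep}
\m E_u\tPsi_u^{(t)}=\m\Psi_u^{\theta,(t)}+\Ot1,\qquad \m D_u^\dagger\tPhi_u^{(t)}=\m\Phi_u^{\theta,(t)}+\Ot1,
\end{equation}
with rows as in Theorem~\ref{main}(i) for the dithered state evolution.

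Whenever (H1), (H2) and \eqref{drep} hold, we also have
\begin{equation}\label{davg}
\frac1{N_u}\sum_i\varphi\big(\m x_{u,i},(\m D_u^\dagger\tPhi_u^{(1:T)})_i\big)=\E\varphi(\m x_u,\m\phi_u^{\theta})+\Ot{L^{-1/2}}.
\end{equation}
Indeed, the summands form a local vector in the sense of Appendix~\ref{app:pre}. By Lemmas \ref{ES} and \ref{local}, the average is within $\Ot{L^{-1/2}}$ of its mean. The mean is evaluated by \eqref{drep}, the Cauchy--Schwarz inequality and the bound
\begin{equation}\label{pl}
|\varphi(\m x,\m\phi)-\varphi(\m x,\m\phi')|\le{\rm poly}(|\m x|)\,(1+|\m\phi|+|\m\phi'|)\,|\m\phi-\m\phi'|.
\end{equation}
Here $\max_i{\rm poly}(|\m x_{u,i}|)=\Op{L^{\epsilon'}}$ for every $\epsilon'>0$.

\subsection{Removing the Dither for Smooth Denoisers}
By \eqref{heat} and induction on $t$, the dithered covariances and the maps $b^\theta_{u,t}$ are $C^\infty$ in $\theta\in[0,1]$. Fix an integer $m\ge1/\epsilon$.

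Differentiating \eqref{net} in $\theta$ up to order $m$ gives a new layered recursion. Its inputs are $(y_a,\frac{\rm d}{{\rm d}\theta}y_a,\dots,\frac{{\rm d}^m}{{\rm d}\theta^m}y_a)$ and its matrix has bounded norm. Its outputs form a local vector, and they are centered by the symmetry used for (H2). Apply Lemma~\ref{local} to it. The exponent of $\Lambda$ now depends on $m$, but that lemma holds with any positive power of $L$ in the role of $\Lambda$. So all these derivatives are $\Op{L^{\epsilon'}}$ in the maximum norm, for every $\epsilon'>0$. The same then holds for the operator norms of the $\theta$-derivatives of $D$. By \eqref{PQ}, $\frac{{\rm d}^m}{{\rm d}\theta^m}Q=\Op{L}$ in Frobenius norm, uniformly in $\theta$.

An $m$th finite difference with step $1/\Lambda$ is, up to sign, $\Lambda^{-m}$ times an average of $m$th derivatives. Hence
\[
\Big\|\sum_{k=0}^m(-1)^k\binom mk\,\E Q\big|_{\theta=k/\Lambda}\Big\|_{\rm F}=O(L\Lambda^{-m})=O(1).
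\]
The terms with $k\ge1$ are $\Ot1$ by Proposition~\ref{core}(a), with an exponent that does not depend on $m$. Thus $\|\E Q\|_{\rm F}=\Ot1$ at $\theta=0$, and Proposition~\ref{core}(b) applies to the original algorithm.

We now prove \eqref{drep} at $\theta=0$, first for $\tPsi^{(1:t)}$ and then for $\tPhi^{(1:t)}$, by induction on $t$. Proposition~\ref{core}(b) handles the projection of each row on the range of its state-evolution covariance. It remains to show that the projection on the kernel is $\Ot1$ in Frobenius norm. Let $\m c_1,\dots,\m c_t$ be fixed column vectors.

Suppose that $\sum_s\m\psi_u^{(s)}\m c_s=0$ a.s. By \eqref{se}, $\sum_s(\m f_u^{(s)}-\m x_u)\m c_s=0$ a.s. The representation of $\m R_u^{(1:t-1)}$ and the Lipschitz property give $\sum_s\m G_u^{(s)}\m c_s=\Ot1$. Hence $\sum_s\tPsi_u^{(s)}\m c_s=\Ot1$.

Suppose that $\sum_s\m\phi_u^{(s)}\m c_s=0$ a.s. Then each nonnegative term of its variance in \eqref{se} vanishes. So $\m N\sum_s\m c_s=\m0$, and the previous paragraph applies to every $v\ne u$. It also applies to $u$, unless $\alpha_u=1$, in which case $\m B_u=\m0$. By \eqref{damp}, $\sum_s\tPhi_u^{(s)}\m c_s=\Ot1$.

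Thus \eqref{drep} and \eqref{davg} hold at $\theta=0$. By \eqref{undo}, Theorem~\ref{main} holds with $\kappa=C\epsilon$, and $\epsilon$ is arbitrarily small.

\subsection{Removing the Dither for Lipschitz Denoisers}
Let $\theta=1/\Lambda$ and $c\doteq2^{-T}$. Couple the two state evolutions up to time $t$ as $\m z(\m C^\theta)^{1/2}$ and $\m z\m C^{1/2}$, with $\m z$ standard complex Gaussian. We claim that
\begin{equation}\label{secont}
\|\m\psi_u^\theta-\m\psi_u\|_2+\|\m\phi_u^\theta-\m\phi_u\|_2+\|b^\theta_{u,t}(\m\phi_u^{\theta,(t)})\|_2=O(\theta^{c}).
\end{equation}
Suppose that the covariances up to time $t$ differ by $O(\theta^{c'})$, with $c'\le2$. For $t=1$ this holds with $c'=2$. Since $\|\m M^{1/2}-\m M'^{1/2}\|\le\|\m M-\m M'\|^{1/2}$, the first two terms are $O(\theta^{c'/2})$. By Gaussian integration by parts, $b^\theta_{u,t}(\m\phi_u^{\theta,(t)})$ is the $\mathcal L^2$ projection of $f^\theta_{u,t}(\m x_u+\m\phi_u^{\theta,(t)})$ on the linear functions of $\m z$. Linear means real-linear in case (S) and complex-linear in case (Q). This projection vanishes at $\theta=0$, and $|f^\theta-f|=O(\theta)$. So the third term is $O(\theta^{c'/2})$ as well. The covariances up to time $t+1$ then differ by $O(\theta^{c'/2})$, and \eqref{secont} follows by induction.

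By \eqref{drep} and \eqref{secont}, $b^\theta_{u,t}(\m D_u^\dagger\tPhi_u^{(t)})=\Op{\theta^c\sqrt L+\Lambda^C}$. The dithers and the smoothing contribute $O(\theta\sqrt L)$ at each step, and the undithered steps are Lipschitz with bounded constants. Hence the iterates \eqref{damp} at $\theta$ and at $0$ differ by $\Op{\theta^c\sqrt L+\Lambda^C}$.

Multiply each Gaussian row in \eqref{drep} by $(\m C^\theta)^{-1/2}\m C^{1/2}$. This gives it the undithered law and moves it by $\Op{\theta^c}$. Take $C\ge1$ and $\epsilon=1/(4C)$. Then \eqref{rep} holds for every $\kappa>\max(\frac14,\frac12-c\epsilon)$. For the same $\kappa$, \eqref{avg} follows from \eqref{davg} and \eqref{pl}. \hfill$\square$

\section{The Proof of Proposition~\ref{core}}\label{app:core}
We write inputs and outputs as scalars. A statement about a node stands for boundedly many statements about its coordinates, and a product with $\nabla^k\gamma_a$ stands for a bounded sum over coordinates.

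Let $\xi',\xi''$ be independent copies of $\xi$, let $\upsilon_j$ be independent and uniform on $[0,1]$, and put $\omega_j\doteq(\xi_j,\xi_j',\xi_j'',\upsilon_j)$. We use two difference operators. For a function of $\xi$, let $\Delta_jH\doteq H(\xi^j)-H(\xi)$, where $\xi^j$ has $\xi_j'$ in place of $\xi_j$. For a function of $\omega$, let $\partial_jH$ be its increment when $\omega_j$ is replaced by a further independent copy. For a vector $x$, the matrices $\Delta x$ and $\partial x$ have the columns $\Delta_jx$ and $\partial_jx$. They have the same law if $x$ depends only on $\xi$. Put
\[
\fl x\doteq|x|_\infty+\|\partial x\|,
\]
and call a family of vectors $(x_a)$ \emph{flat} if $\fl{x_a}$ is small.

We use Lemmas \ref{ES}--\ref{leib} of Appendix~\ref{app:pre} throughout. By Lemma~\ref{local}, $\fl y$, $\fl g$, $\|\Delta y\|$ and $\|\Delta g\|$ are $\Ot1$. By (H1), so are $\|P\|$ and $\|Q\|$.

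Let $\mathcal H_l$ be the hypothesis that, on the first $l$ layers,
\begin{equation}\label{hyp}
\|\E[gg^\top]-K\|_{\rm F}+\|\E Q\|_{\rm F}=\Ot1 .
\end{equation}
The hypothesis $\mathcal H_0$ is empty. We assume $\mathcal H_{l-1}$, discard all layers after the $l$th, and prove $\mathcal H_l$. The nonzero columns of $A$ now lie in the first $l-1$ layers. Since $P=A+AQ$ and $y=Ag$,
\begin{equation}\label{start}
\|\E P-A\|_{\rm F}+\|\E[yy^\top]-\Sigma\|_{\rm F}=\Ot1 .
\end{equation}

\subsection{The Rows and Columns of $P$ Are Flat}
By \eqref{start} and (H1), $|\E P_{\cdot b}|_\infty$ and $|\E P_{a\cdot}|_\infty$ are small. The column $x=P_{\cdot b}$ solves $x=A_{\cdot b}+ADx$. Suppose that its restriction to the first $l'$ layers is flat. By Lemma~\ref{leib}, $\|\partial x\|$ is small on the first $l'+1$ layers. By Lemma~\ref{ES}, $|x|_\infty$ is small there too. By induction on $l'$, the columns are flat.

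The row $x=P_{a\cdot}^\top$ solves $x=A_{a\cdot}^\top+A^\top D^\top x$. The same induction, run from the last layer backwards, shows that the rows are flat. By Lemma~\ref{leib}, the columns of $Q$ are flat as well.

\subsection{Linearization}
Put $\beta_{bj}\doteq\gamma_b(y_b,\xi^j)-\gamma_b(y_b,\xi)$, where $y_b=y_b(\xi)$. This is a local matrix, supported on $j\in I_b$. Define $\rho$ by $\Delta g=D\Delta y+\beta+\rho$. Then
\begin{equation}\label{lin}
\Delta y=P(\beta+\rho),\qquad\Delta g=(I+Q)(\beta+\rho),\qquad
|\rho_{bj}|\le\Ot1\big(|\Delta_jy_b|^2+1\{j\in I_b\}|\Delta_jy_b|\big).
\end{equation}
We claim that
\begin{equation}\label{rho}
|\Delta_jy|_\infty,\quad|\rho_{\cdot j}|\quad\text{and}\quad|(P\rho)_{a\cdot}|\quad\text{are small.}
\end{equation}
In particular, $\|\rho\|_{\rm F}=\Ot1$.

On the first $l'$ layers we have $|\rho_{\cdot j}|\le\Ot1|\Delta_jy|_\infty$, because $|\Delta_jy|=\Ot1$. On the first $l'+1$ layers,
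\[
|\Delta_jy|_\infty\le\Ot1\Big(\sum_{b:\,j\in I_b}|P_{\cdot b}|_\infty+|\rho_{\cdot j}|\Big),
\]
where only the first $l'$ layers of $\rho$ enter. Induction on $l'$ proves the first two claims.

For the third, write $\rho_{cj}=\frac12\nabla^2\gamma_c\,(P\beta)_{cj}^2+\rho'_{cj}$. Taylor's formula and \eqref{lin} give
$|\rho'_{\cdot j}|_1\le\Ot1(|\Delta_jy|_\infty+|\rho_{\cdot j}|)$.
This bound also covers the boundedly many $c$ that read $j$. Since $|(P\rho')_{aj}|\le|P_{a\cdot}|_\infty|\rho'_{\cdot j}|_1$, the rows of $P\rho'$ are small. The rest of $(P\rho)_{aj}$ is a combination, with $\Ot1$ coefficients, of the sums
\[
Z_{abb'}\doteq\sum_cx_cp_cp'_c,\qquad x_c=P_{ac}\nabla^2\gamma_c,\quad p=P_{\cdot b},\quad p'=P_{\cdot b'},
\]
where $b$ and $b'$ read $j$. It suffices to show that $\sum_a\sum_{b\sim b'}\|Z_{abb'}\|_q^2=\Ot1$ for every $q\ge2$.

The vector $(Z_{abb'})_a$ is $P$ applied to a vector of length at most $\Ot1|p|_\infty$. This gives the required bound for the means. For the fluctuations, expand $\partial_iZ_{abb'}$ into seven terms according to which factors are differenced. The three terms with one difference have $\ell^2$ norms over $i$ at most
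\[
\|\partial x\||p|_\infty|p'|,\qquad\|\partial p\||x|_\infty|p'|,\qquad\|\partial p'\||x|_\infty|p| .
\]
By Cauchy--Schwarz, each other term is at most $\fl x(\fl p+\fl{p'})(|\partial_ip|+|\partial_ip'|)$. The second bound of Lemma~\ref{leib}, applied layer by layer, gives $\|\partial p\|_{\rm F},\|\partial p'\|_{\rm F}=\Ot1$. Thus $|\partial Z_{abb'}|\le\Ot1\fl x(\fl p+\fl{p'})$. The vector $x$ is flat in $a$ by Lemma~\ref{leib}, and $p,p'$ are flat in $b,b'$. Lemma~\ref{ES} and H\"older's inequality complete the proof of \eqref{rho}.

\subsection{The Stein Identity}
For $r\in[0,1]$, form $\xi^{(r)}$ from $\xi$ by substituting $\xi_j''$ for $\xi_j$ whenever $j\in J$ and $\upsilon_j\ge r$. Define
\[
k_{aj}\doteq\frac12\int_{L^{-2}}^11\{j\in J,\ \upsilon_j<r\}\,(\Delta_jy_a)(\xi^{(r)},\xi')\,\frac{{\rm d}r}r,\qquad \tau_a(H)\doteq\sum_jk_{aj}\Delta_jH .
\]
For square-integrable $H=H(\xi)$, the derivative of $\E[y_a(\xi^{(r)})H]$ in $r$ is
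\[
-\sum_{j\in J}\E\big[(\Delta_jy_a)(\xi^{(r)},\xi')\,H\,\big|\,\upsilon_j<r\big]
=\frac12\sum_{j\in J}\E\big[(\Delta_jy_a)(\xi^{(r)},\xi')\,\Delta_jH\,\big|\,\upsilon_j<r\big].
\]
The equality follows by exchanging $\xi_j$ and $\xi_j'$. Integration gives a version of the covariance formula of \cite{Ch08}:
\begin{equation}\label{stein}
\E[(y_a-y_a^\circ)H]=\E\,\tau_a(H),\qquad y_a^\circ\doteq\E[y_a(\xi^{(L^{-2})})\mid\xi]=\Ot{1/L}.
\end{equation}
The last bound holds because, with probability $1-O(1/L)$ over the $\upsilon_j$, all of $J$ is resampled at $r=L^{-2}$. On that event the conditional mean is zero by (H2).

Let $k_a\doteq(k_{aj})_j$, and define $\tilde k_a$ in the same way with $P\beta$ in place of $\Delta y$. For each $r$, the pair $(\xi^{(r)},\xi')$ has the law of $(\xi,\xi')$, and the integrand of $\tilde k_a$ is a local matrix applied to a flat vector. So $\tilde k_a$ is flat. By \eqref{rho}, $|k_a-\tilde k_a|$ is small, and hence so is $|k_a|_\infty$. The matrix $(k_{aj})$ has operator norm $\Ot1$, so $\sum_a|\rho k_a|^2\le\Ot1\|\rho\|_{\rm F}^2$. Therefore $\delta_a\doteq|k_a-\tilde k_a|+|\rho k_a|$ satisfies $\|\delta_a\|_2\approx0$.

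Suppress the index $a$ in $s\doteq\beta\tilde k_a$ and $q\doteq Ps$. The vector $s$ is flat and $|s|=\Ot1$. By \eqref{lin} and \eqref{rho},
\begin{equation}\label{tau}
|\tau_a(y)-q|+|\tau_a(g)-s-Dq|\le\Ot1\,\delta_a,\qquad \tau_a(y_b)\approx q_b\quad(b\sim a).
\end{equation}
Combining \eqref{start}, \eqref{stein} with $H=y_b$, and \eqref{tau}, we get $\max_b|\E q_b-\Sigma_{ab}|\approx0$.

The vector $q$ has entries of order one near $a$, so Lemma~\ref{leib} cannot be applied to it directly. Let $\Pi$ be the coordinate projection on the neighbors of $a$, and let $\Pi^\perp\doteq I-\Pi$. Define $\hat q$ by the first of the equations
\begin{equation}\label{cav}
\hat q=A(s+D\Pi^\perp\hat q),\qquad q=\hat q+PD\Pi\hat q .
\end{equation}
The second follows by subtracting the first from $q=A(s+Dq)$. Since $|\hat q|=\Ot1$ and the columns of $P$ are flat, $|q-\hat q|_\infty$ is small. So $\max_b|\E\hat q_b-\Sigma_{ab}|\approx0$.

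Suppose that $\Pi^\perp\hat q$ is flat on the first $l'$ layers. By Lemma~\ref{leib}, $\|\partial\hat q\|$ is small on the first $l'+1$ layers. By Lemma~\ref{ES}, $\max_b|\hat q_b-\Sigma_{ab}|$ is small there. By (H3), $\Pi^\perp\hat q$ is then flat there. Induction on $l'$ yields
\begin{equation}\label{kernel}
\Pi^\perp\hat q\text{ is flat},\qquad \tau_a(y_b)\approx\Sigma_{ab}\quad(b\sim a).
\end{equation}

\subsection{Gaussian Interpolation}
Fix $b\sim a$, and put $w_\vartheta\doteq(y_a,y_b)\cos\vartheta+(z_a,z_b)\sin\vartheta$, with $z$ independent of $\omega$. Let $h$ be one of $\gamma_a$, $\nabla\gamma_a$ and $\gamma_a\gamma_b$. Let $V=V(\xi)$ be a scalar, possibly depending on $a$, with $V=\Ot1$ and $|\Delta V|=\Ot1$. Write $\nabla_c$ for the derivative in the input $c\in\{a,b\}$.

Apply \eqref{stein} to $H=V\nabla_ch(w_\vartheta,\xi)$, and expand $\Delta_jH$ to first order. For $j\notin I_a\cup I_b$, the remainder is at most $\Ot1(|\Delta_jV|^2+|\Delta_jy_a|^2+|\Delta_jy_b|^2)$. For the other $j$ it is $\Ot1$. The remainders therefore contribute at most $\Ot1|k_c|_\infty$ to $\tau_c(H)$. By \eqref{kernel},
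\[
\E[y_cV\nabla_ch]\approx\E[\tau_c(V)\nabla_ch]+\cos\vartheta\sum_{c'}\Sigma_{cc'}\E[V\nabla_c\nabla_{c'}h].
\]
Gaussian integration by parts gives $\E[z_cV\nabla_ch]=\sin\vartheta\sum_{c'}\Sigma_{cc'}\E[V\nabla_c\nabla_{c'}h]$. The second-derivative terms cancel in the derivative along the path, so
\begin{equation}\label{path}
\frac{\rm d}{{\rm d}\vartheta}\E[Vh(w_\vartheta,\xi)]\approx-\sin\vartheta\sum_c\E[\tau_c(V)\nabla_ch(w_\vartheta,\xi)]
\end{equation}
uniformly in $\vartheta\in[0,\pi/2]$. For $V=1$ the right side vanishes. By (H3),
\begin{equation}\label{near}
\E[g_ag_b]\approx K_{ab}\quad(b\sim a),\qquad \E\nabla\gamma_a(w_\vartheta,\xi)\approx0 .
\end{equation}

Now let $\E V=0$. We claim that
\begin{equation}\label{dec}
\|\tau_a(V)-\E\tau_a(V)\|_2+\sum_{j\in I_a}\|\Delta_jV\|_2\approx0\quad\Longrightarrow\quad\E[g_aV]\approx0 .
\end{equation}
Take $h=\gamma_a$ in \eqref{path}. The right side is $\approx-\sin\vartheta\,\E\tau_a(V)\,\E\nabla\gamma_a(w_\vartheta,\xi)$, which is small by \eqref{near}. So $\E[g_aV]\approx\E[\gamma_a(z_a,\xi)V]$. Resampling the variables in $I_a$ changes $V$ by at most $\sum_{j\in I_a}\|\Delta_jV\|_2$ in $\mathcal L^2$, and makes it independent of $\gamma_a(z_a,\xi)$. This proves \eqref{dec}.

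\subsection{Proof of the Induction Step}
We first bound $\E Q$. This is needed only in the dithered case. For each $a$, let $v$ be any deterministic unit vector that vanishes at node $a$, and put $V=\sum_bv_b\eta_b$. Then $\Delta_jV=0$ for $j\in I_a$. Moreover $\tau_a(V)\approx v^\top M\tilde k_a$, where $M$ is a local matrix with nonzero entries $\eta_b'-\eta_b$. By Lemmas \ref{leib} and \ref{ES}, $\tau_a(V)\approx\E\tau_a(V)$, so \eqref{dec} applies. Choosing $v$ parallel to $(\E[g_a\eta_b])_{b\ne a}$ gives
\[
\sum_a\sum_{b\ne a}|\E[g_a\eta_b]|^2=\Ot1 .
\]
Let $j$ be the index of $\eta_b$. The only nonzero entry of $\beta_{\cdot j}$ is $\beta_{bj}=\theta(\eta_b'-\eta_b)$, and $\E[(\eta_b'-\eta_b)^2\mid\xi]=2$. For $a\neq b$, \eqref{lin} gives
\[
\E[g_a\eta_b]=\tfrac12\E[\Delta_jg_a\,(\eta_b'-\eta_b)]=\theta\,\E Q_{ab}+\tfrac12\E\big[((I+Q)\rho)_{aj}(\eta_b'-\eta_b)\big].
\]
The last terms form a matrix of Frobenius norm $\Ot1$. Since $Q_{aa}=0$ and $\theta\ge1/\Lambda$, we obtain $\|\E Q\|_{\rm F}=\Ot1$.

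Next we bound the covariance of $g$. For each $a$, let $v$ be any deterministic unit vector with $\Pi v=0$, and put $V=v^\top g$. By Lemma~\ref{ES}, $V=\Ot1$. For $b\sim a$, the variable $v^\top Q_{\cdot b}$ is small: its mean is at most $|\E Q_{\cdot b}|$ in modulus, and its fluctuation is small because $Q_{\cdot b}$ is flat.

For $j\in I_a$, the vector $\beta_{\cdot j}$ is supported on neighbors of $a$. Hence $\Delta_jV=v^\top Q\beta_{\cdot j}+v^\top(I+Q)\rho_{\cdot j}$ is small. By \eqref{tau} and \eqref{cav}, up to an error of at most $\Ot1\delta_a$,
\[
\tau_a(V)=v^\top(s+D\Pi^\perp\hat q)+v^\top QD\Pi\hat q .
\]
The last term is small by the previous paragraph. The vector $s+D\Pi^\perp\hat q$ is flat by \eqref{kernel}, so the first term has small fluctuations. Thus \eqref{dec} applies. Choosing $v$ parallel to $(\E[g_ag_b])_{b\not\sim a}$ gives $\sum_a\sum_{b\not\sim a}|\E[g_ag_b]|^2=\Ot1$. Together with \eqref{near}, this proves $\mathcal H_l$.

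The induction proves part (a). It also shows that \eqref{kernel} holds, and that $|k_a|_\infty$ is small, on all layers.

\subsection{The Gaussian Coupling}
We prove part (b). A linear change of coordinates, which costs a factor $\Ot1$, reduces to $\Omega_a=I$. Drop the index $a$. Let $k_j$ and $w^\circ$ be the linear combinations of the $k_{bj}$ and $y_b^\circ$ that correspond to $w$. By \eqref{kernel} and the smallness of $|k_b|_\infty$,
\[
\tau\doteq\sum_jk_j(\Delta_jw)^\top\approx I,\qquad \chi\doteq\sum_j|k_j||\Delta_jw|^2\approx0 .
\]
Let $\zeta$ be an independent standard Gaussian vector. Put $c=\cos\vartheta$, $\sigma=\sin\vartheta$ and
\[
w_\vartheta\doteq cw+\sigma\zeta,\qquad v_\vartheta\doteq\E[-\sigma w+c\zeta\mid w_\vartheta,\mathcal G].
\]
Fix $p\ge2$, with conjugate exponent $p'$. Let $\varphi$ be a bounded vector field, which may also depend on $(\xi_j)_{j\notin J}$, with $\|\varphi(w_\vartheta)\|_{p'}\le1$. Put
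\[
\bar\varphi(x)\doteq\E_\zeta\varphi(cx+\sigma\zeta),\qquad \nu(x)\doteq(\E_\zeta|\varphi(cx+\sigma\zeta)|^{p'})^{1/p'},
\]
so that $\|\nu(w)\|_{p'}\le1$. Gaussian integration by parts gives $\sigma|\nabla\bar\varphi|\le C_p\nu$ and
\begin{equation}\label{vel}
\E[v_\vartheta\cdot\varphi(w_\vartheta)]=-\sigma\,\E[w\cdot\bar\varphi(w)-{\rm div}\,\bar\varphi(w)].
\end{equation}
We also have
\begin{equation}\label{cm}
\sigma^2|\bar\varphi(x')-\bar\varphi(x)-\nabla\bar\varphi(x)(x'-x)|\le C_p(\nu(x)+\nu(x'))|x'-x|^2 .
\end{equation}
For $|x'-x|>\sigma$ this is the triangle inequality. Otherwise put $h=c(x'-x)/\sigma$. The Taylor remainder equals $\E_\zeta[\varphi(cx+\sigma\zeta)({\rm e}^{h\cdot\zeta-|h|^2/2}-1-h\cdot\zeta)]$, and H\"older's inequality gives \eqref{cm}.

Apply \eqref{stein} to the coordinates of $\bar\varphi(w)$ in \eqref{vel}, and use \eqref{cm} with $x'=w+\Delta_jw$. Only $j\in J$ contribute. Exchanging $\xi_j$ and $\xi_j'$ preserves $|k_j||\Delta_jw|^2$ and turns $\nu(w+\Delta_jw)$ into $\nu(w)$. Taking the supremum over $\varphi$ gives
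\[
\|v_\vartheta\|_p\le C_p\big(\|w^\circ\|_p+\|\tau-I\|_p+\|\chi\|_p/\sigma\big).
\]
For $\vartheta\le1/L$ we use the trivial bound $\|v_\vartheta\|_p=\Ot1$ instead. Hence the squares of the integrals $\int_0^{\pi/2}\|v_\vartheta\|_p\,{\rm d}\vartheta$ sum over $a$ to $\Ot1$.

The laws of $(w_\vartheta,(\xi_j)_{j\notin J})$ solve the continuity equation with velocity $(v_\vartheta,0)$. We use the superposition principle \cite[Thm.~8.2.1]{AGS}. It states that a narrowly continuous solution of the continuity equation with square-integrable velocity is the family of marginals of a random integral curve of that velocity. The endpoints of this curve couple $w$ with a standard Gaussian vector that is independent of $\mathcal G$. By Minkowski's inequality, their $\mathcal L^p$ distance is at most $\int_0^{\pi/2}\|v_\vartheta\|_p\,{\rm d}\vartheta$ for every $p$.

Finally, let $w^\flat$ be $w$ with $\xi_j'$ in place of $\xi_j$ for all $j\in I_a\cap J$. By \eqref{rho}, $w^\flat\approx w$. The vector $w^\flat$ has the same conditional law as $w$ given $\mathcal G$. Apply the coupling to $w^\flat$, using new independent randomness. The resulting $\zeta_a$ and $\mathcal G$ are jointly independent of $(\xi_j)_{j\in I_a\cap J}$, and $\zeta_a$ is independent of $\mathcal G$. This proves (b). \hfill$\square$

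\section{Preliminaries with Concentration Inequalities}\label{app:pre}
This appendix uses only the operator $\partial$ and the notation $\fl\cdot$ from Appendix~\ref{app:core}.

\begin{lemma}\label{ES}
For a real function $Z$ of $\omega$ and $p\ge2$, we have $\|Z-\E Z\|_p\le C_p\|\partial Z\|_p$. Consequently, if the vectors $x_a$ have dimension $O(L)$ and $\|\partial x_a\|$ is small (resp.\ $\Ot1$), then $|x_a-\E x_a|_\infty$ is small (resp.\ $\Ot1$).
\end{lemma}
\begin{proof}
The first claim is the moment Efron--Stein inequality \cite[Thm.~2]{BBLM}, combined with Jensen's inequality. For the second, apply it to each coordinate with the exponent $\max(p,1/\epsilon)$. Taking the maximum over the coordinates costs a factor $O(\Lambda)$.
\end{proof}

A \emph{local vector} has $O(L)$ entries, each a function of boundedly many inputs $Y$ of \eqref{net} and of boundedly many $\omega_j$. Each input and each $\omega_j$ is used boundedly often. Each entry and its first two $Y$-derivatives are bounded by $W(1+|Y|)^{C}$, where $W=\Ot1$ depends only on the $\omega_j$ used. A \emph{local matrix} has a deterministic support with boundedly many entries in each row and column, and these entries form a local vector.

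\begin{lemma}\label{local}
In \eqref{net}, suppose only that $\|A\|=\Ot1$, that $g$ is a local vector, and that $\E g=0$. Then $\fl y=\Ot1$, and $\fl\mu=\Ot1$ for every local vector $\mu$. The exponent of $\Lambda$ depends only on the number of layers and on the exponents in these hypotheses.
\end{lemma}
\begin{proof}
Suppose that $\fl y=\Ot1$ on the layers used by $\mu$. Then $|\mu|_\infty=\Ot1$. The bounds on $|y|_\infty$ and $|\mu|_\infty$ persist after resampling any one $\omega_j$. By Taylor's formula,
\[
\partial\mu=(\nabla\mu)\,\partial y+R+R' .
\]
Here $\nabla\mu$ and $R'$ have boundedly many nonzero entries in each row and column, all $\Ot1$. The matrix $R'$ accounts for the $\omega_j$ that an entry uses directly. Moreover $|R_{bj}|\le\Ot1\sum_c|\partial_jy_c|^2$, with $c$ running over the inputs used by $\mu_b$. So the absolute row and column sums of $R$ are at most $\Ot1\|\partial y\|^2$. Schur's test gives $\|\partial\mu\|=\Ot1$.

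Now argue by induction on the layers, starting from $y=0$ on the first. The bound on $\partial g$ for the first $l$ layers bounds $\partial y=A\,\partial g$ on the first $l+1$. Lemma~\ref{ES} and $\E y=0$ then bound $|y|_\infty$ there.
\end{proof}

\begin{lemma}\label{leib}
Under the hypotheses of Lemma~\ref{local}, let $M$ be a local matrix. There is a random variable $W=\Ot1$ such that, for every vector $x=x(\omega)$,
\[
\fl{Mx}\le W\fl x,\qquad\|\partial(Mx)\|_{\rm F}\le W(|x|+\|\partial x\|_{\rm F}).
\]
\end{lemma}
\begin{proof}
Let $\mu$ be the vector of entries of $M$. By Lemma~\ref{local}, $\fl\mu=\Ot1$. Sparsity gives $|Mx|_\infty\le C|\mu|_\infty|x|_\infty$ and $\|M\|+\max_j\|\partial_jM\|\le C\fl\mu$. It also gives $\sum_j|(\partial_jM)v|^2\le C\|\partial\mu\|^2|v|^2$ for every vector $v$, and likewise for $M^\top$. Now
\[
\partial_j(Mx)=(\partial_jM)x+M\partial_jx+(\partial_jM)\partial_jx ,
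\]
which proves the second bound. For the first, pair this identity with a unit vector $v$ and take the $\ell^2$ norm over $j$. The first term is the pairing of $\partial_j\mu$ with $(v_bx_c)$, where $(b,c)$ runs over the support of $M$. It contributes at most $C\|\partial\mu\||x|_\infty$. The second contributes at most $\|M\|\|\partial x\|$. The third contributes at most $C\|\partial\mu\|\|\partial x\|$, because $|\partial_jx|\le\|\partial x\|$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CC} B. \c{C}akmak and G. Caire, ``Multi-source approximate message passing with random semi-unitary dictionaries,'' arXiv:2410.13021, 2024.
\bibitem{MP} J. Ma and L. Ping, ``Orthogonal AMP,'' \emph{IEEE Access}, vol. 5, 2017.
\bibitem{RSF} S. Rangan, P. Schniter, and A. K. Fletcher, ``Vector approximate message passing,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{CR} C. Cademartori and C. Rush, ``A non-asymptotic analysis of generalized vector approximate message passing algorithms with rotationally invariant designs,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024.
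\bibitem{CYFCL} B. \c{C}akmak, H. Yan, A. Fengler, G. Caire, and L. Liu, ``An orthogonal approximate message passing framework for multiuser communications,'' arXiv:2606.26777, 2026.
\bibitem{DLS} R. Dudeja, Y. M. Lu, and S. Sen, ``Universality of approximate message passing with semirandom matrices,'' \emph{Ann. Probab.}, vol. 51, 2023.
\bibitem{DSL} R. Dudeja, S. Sen, and Y. M. Lu, ``Spectral universality in regularized linear regression with nearly deterministic sensing matrices,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024.
\bibitem{WZF} T. Wang, X. Zhong, and Z. Fan, ``Universality of approximate message passing algorithms and tensor networks,'' \emph{Ann. Appl. Probab.}, vol. 34, 2024.
\bibitem{AF} G. W. Anderson and B. Farrell, ``Asymptotically liberating sequences of random unitary matrices,'' \emph{Adv. Math.}, vol. 255, 2014.
\bibitem{GJKP} N. Gorini, C. Jones, D. Kunisky, and L. Pesenti, ``Universality of first-order methods on random and deterministic matrices,'' arXiv:2604.11729, 2026.
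\bibitem{Han} Q. Han, ``Entrywise dynamics and universality of general first order methods,'' \emph{Ann. Statist.}, vol. 53, 2025.
\bibitem{NLS} D. T. Nguyen, Y. M. Lu, and S. Sen, ``Quantitative universality of approximate message passing for rank-one quadratic sensing,'' arXiv:2610.05327, 2026.
\bibitem{Ch08} S. Chatterjee, ``A new method of normal approximation,'' \emph{Ann. Probab.}, vol. 36, 2008.
\bibitem{Ch09} S. Chatterjee, ``Fluctuations of eigenvalues and second order Poincar\'e inequalities,'' \emph{Probab. Theory Relat. Fields}, vol. 143, 2009.
\bibitem{GSS} S. Gufler, A. Schertzer, and M. A. Schmidt, ``AMP algorithms and Stein's method: Understanding TAP equations with a new method,'' arXiv:2311.11924, 2023.
\bibitem{LNP} M. Ledoux, I. Nourdin, and G. Peccati, ``Stein's method, logarithmic Sobolev and transport inequalities,'' \emph{Geom. Funct. Anal.}, vol. 25, 2015.
\bibitem{Bonis} T. Bonis, ``Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem,'' \emph{Probab. Theory Relat. Fields}, vol. 178, 2020.
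\bibitem{BMN} R. Berthier, A. Montanari, and P.-M. Nguyen, ``State evolution for approximate message passing with non-separable functions,'' \emph{Inf. Inference}, vol. 9, 2020.
\bibitem{ZM} T. Zilca and G. Mendelson, ``Approximating uniform random rotations by two-stage structured Hadamard rotations in high dimensions,'' arXiv:2604.23418, 2026.
\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser, 2008.
\bibitem{BBLM} S. Boucheron, O. Bousquet, G. Lugosi, and P. Massart, ``Moment inequalities for functions of independent random variables,'' \emph{Ann. Probab.}, vol. 33, 2005.
\end{thebibliography}
\end{document}
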